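\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Sph{{\mathbb S}}
\def\CE{\mathcal {E}}
\def\CH{\mathcal {H}}
\def\CL{\mathcal {L}}
\def\CO{\mathcal {O}}
\def\one{{\mathbf 1}}
\def\re{\mathop{\rm Re}\nolimits}
\def\dive{\mathop{\rm div}\nolimits}
\def\supp{\mathop{\rm supp}\nolimits}
\def\<{\langle}
\def\>{\rangle}

\numberwithin{equation}{section}

\title[A short proof of local energy decay in odd dimensions]{A short proof of the improved local energy decay for the wave equation on asymptotically Euclidean odd dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bony and H\"afner on the polynomial decay of the local energy for short range metrics in odd dimensions. At bounded frequencies, no resolvent estimate is used: the decay follows from Duhamel's formula, the RAGE theorem and an iteration of Lax--Phillips type. The argument is the same in all odd dimensions $d \geq 3$. It allows smaller weights and, for $d \geq 5$, a slower decay of the metric.
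\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of a theorem of Bony and H\"afner \cite{BoHa13} on the wave equation in odd dimensions. It states that the local energy decays at any prescribed polynomial rate, provided the metric tends fast enough to the Euclidean one. The difficulty lies at low frequencies, and we treat them by a purely time dependent argument.

When the perturbation has compact support, Morawetz \cite{Mo66} and Lax and Phillips \cite{LaPh89} showed that, in odd dimensions, a uniform decay of the local energy is automatically exponential. In the formulation of \cite{LaPh89}, the evolution remains a semigroup after the incoming and outgoing waves have been removed, so it is enough to find one time at which its norm is less than $1$. These waves are defined by means of the translation representation of the free equation. Phillips \cite{Ph82} later used this representation in the scattering theory of short range perturbations.

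For perturbations with unbounded support, decay rates are usually read from the resolvent. The proof in \cite{BoHa13} expands the powers of the resolvent in terms of the free one, establishes their H\"older regularity and ends with Stone's formula. It relies on the low frequency Mourre theory and limiting absorption principle of \cite{BoHa10a}, \cite{BoHa10b}, on the long range decay estimate of \cite{BoHa12} for small rates, and on a separate analysis of the dimension $3$. The resolvent is also the main tool in later works. Bouclet and Burq \cite{BoBu21} treat long range metrics, with a rate that is sharp in even dimensions. Morgan and Wunsch \cite{MoWu21} obtain, in dimension $3$, a faster rate than the one below for smoother and more localized data. Larra\'in-Hubach, Shapiro and Vodev \cite{LaShVo26} consider rapidly decaying potentials.

We keep the setting of \cite{BoHa13}. On $\R^{d}$, with $d \geq 3$ odd, let
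\begin{equation*}
P = - b \dive ( A \nabla b ) ,
\end{equation*}
where the function $b$ and the symmetric matrix $A$ are real and smooth. We suppose that, for some $\delta , \rho > 0$,
\begin{gather}
A (x) \geq \delta I_{d} \quad \text{and} \quad b (x) \geq \delta , \tag{H1} \label{h1} \\
\forall \alpha \in \N^{d} \qquad \vert \partial_{x}^{\alpha} ( A (x) - I_{d} ) \vert + \vert \partial_{x}^{\alpha} ( b (x) - 1 ) \vert \lesssim \< x \>^{- \rho - \vert \alpha \vert} . \tag{H2} \label{h2}
\end{gather}
For the estimate without frequency cut-off, we also require that
\begin{equation} \tag{H3} \label{h3}
P \text{ is non-trapping.}
\end{equation}
The equation $( \partial_{t}^{2} + P ) u = 0$ reads $i \partial_{t} ( u , \partial_{t} u ) = G ( u , \partial_{t} u )$ with
\begin{equation*}
G = i \left( \begin{array}{cc} 0 & 1 \\ - P & 0 \end{array} \right) .
\end{equation*}
This operator is selfadjoint on the energy space $\CE$, the completion of $C_{0}^{\infty} \oplus C_{0}^{\infty}$ for the norm $( \< P u_{0} , u_{0} \> + \Vert u_{1} \Vert^{2} )^{1/2}$, and it is unitarily equivalent to $\sqrt{P} \oplus ( - \sqrt{P} )$. Here and below, $\Vert \cdot \Vert$ denotes an $L^{2}$ norm or the associated operator norm. We write $\CH^{s} = H^{s + 1} \oplus H^{s}$.

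\begin{theorem}\sl \label{main}
Assume \eqref{h1}--\eqref{h2} with $d \geq 3$ odd. Let $s \in \R$, $\mu \geq 0$,
\begin{equation*}
\rho > \mu + 1 \qquad \text{and} \qquad \sigma > \max \Big( \mu , \frac{\mu + 1}{2} \Big) .
\end{equation*}

$i)$ For every $\chi \in C_{0}^{\infty} ( \R )$,
\begin{equation*}
\big\Vert \< x \>^{- \sigma} e^{- i t G} \chi ( G ) \< x \>^{- \sigma} \big\Vert_{\CL ( \CH^{s} )} \lesssim \< t \>^{- \mu} .
\end{equation*}

$ii)$ If \eqref{h3} also holds, then
\begin{equation*}
\big\Vert \< x \>^{- \sigma} e^{- i t G} \< x \>^{- \sigma} \big\Vert_{\CL ( \CH^{s} )} \lesssim \< t \>^{- \mu} .
\end{equation*}
\end{theorem}

\begin{remark}\sl
Theorem 1 of \cite{BoHa13} is the case $\rho > \mu + 2$, $\sigma = \mu + 1 + \varepsilon$ when $d \geq 5$, and the case $\rho > \mu + 1$, $\sigma \geq \mu + 1/2 + \varepsilon$ when $d = 3$. It is therefore contained in Theorem \ref{main}.
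\end{remark}

The idea is to cut the waves at a radius $R$ which depends on the time. For each $R$, the Lax--Phillips semigroup property still holds up to an error $\CO ( R^{1 - \rho} )$, and a fixed proportion of the energy escapes in a time $\CO (R)$. By iteration, the part of the wave left in the ball of radius $R$ has size
\begin{equation*}
\CO \big( e^{- c t / R} + R^{1 - \rho} \big) ,
\end{equation*}
see Proposition \ref{key}. It remains to take $R$ slightly smaller than $t$.

Apart from textbook tools (Hardy's inequality, Rellich's theorem, elliptic regularity, finite speed of propagation), we use three known results. None of them depends on the parity of $d$ or provides a rate at low frequencies.

\smallskip
(A) \emph{Under \eqref{h1}--\eqref{h2}, $P$ has no eigenvalue, and hence neither has $G$.} For the eigenvalue $0$, this follows from $\< P u , u \> \geq \delta \Vert \nabla ( b u ) \Vert^{2}$. For positive eigenvalues, see the variable coefficient version of the theorem of Koch and Tataru \cite{KoTa06}.

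\smallskip
(B) \emph{If $Q$ is selfadjoint without eigenvalue and $B$ is compact, then}
\begin{equation*}
\lim_{\tau \to + \infty} \ \sup_{\Vert k \Vert = 1} \frac{1}{\tau} \int_{0}^{\tau} \big\Vert B e^{- i t Q} k \big\Vert^{2} d t = 0 .
\end{equation*}
This is the RAGE theorem in operator norm, see \cite[Theorem 5.8]{CyFrKiSi87}.

\smallskip
(C) \emph{Under \eqref{h1}--\eqref{h3}, if $\varphi \in C_{0}^{\infty} ( \R )$ equals $1$ on a large enough neighborhood of $0$, then}
\begin{equation*}
\big\Vert \< x \>^{- \mu} e^{i t \sqrt{P}} ( 1 - \varphi ) ( P ) \< x \>^{- \mu} \big\Vert \lesssim \< t \>^{- \mu} \qquad \text{for all } \mu \geq 0 , \ t \in \R .
\end{equation*}
This is the non-trapping high frequency estimate \cite[Theorem 5 $ii)$]{BoHa12}, in the numbering of the arXiv version. Exactly as in \cite{BoHa13}, it serves only to pass from $i)$ to $ii)$.

\section{The translation representation} \label{s2}

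In this section, we turn the wave equation into a transport equation on the real line. Let $X = L^{2} ( \R \times \Sph^{d - 1} )$, with variables $( p , \omega )$.

\begin{proposition}\sl \label{red}
Let $d \geq 3$ be odd and $\rho > 1$. There is a bounded, positive and invertible operator $N = 1 + K$ on $X$ with the following properties.

$i)$ $G$ is unitarily equivalent to the operator $Q = - i \partial_{p} N$, with domain $\{ k ; \ \partial_{p} N k \in X \}$, acting on $X$ equipped with the scalar product $\< N \cdot , \cdot \>$.

$ii)$ $\Vert \one_{\vert p \vert > R} K \Vert = \Vert K \one_{\vert p \vert > R} \Vert \lesssim R^{- \rho}$ for $R \geq 1$.

$iii)$ $\< p \> K f ( Q )$ is compact for all $f \in C_{0}^{\infty} ( \R )$.
\end{proposition}

We first recall, with its proof, the free translation representation of \cite{LaPh89}. This is the only place where the parity of $d$ matters. Let $Y$ be the space of $w = ( w_{0} , w^{\prime} ) \in L^{2} ( \R^{d} ; \C \oplus \C^{d} )$ such that $\widehat{w}^{\prime} ( \xi )$ is parallel to $\xi$, that is, such that $w^{\prime}$ is in the closure of $\nabla C_{0}^{\infty}$. We set $L w = ( \dive w^{\prime} , \nabla w_{0} )$.

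\begin{lemma}\sl \label{LP}
There is an isometry $J : X \to L^{2} ( \R^{d} ; \C \oplus \C^{d} )$, with range $Y$, such that

$i)$ $\Vert \nabla J k \Vert = \Vert \partial_{p} k \Vert$, and $J^{*} L w = \partial_{p} J^{*} w$ for $w \in H^{1}$.

$ii)$ If $k = 0$ for $\vert p \vert < R$, then $J k = 0$ for $\vert x \vert < R$. If $w = 0$ for $\vert x \vert > R$, then $J^{*} w = 0$ for $\vert p \vert > R$.
\end{lemma}

\begin{proof}
Let $n = ( d - 1 ) / 2 \in \N$. For $k \in C_{0}^{\infty} ( \R \times \Sph^{d - 1} )$, we define
\begin{equation} \label{J}
J k (x) = \frac{1}{\sqrt{2} ( 2 \pi )^{n}} \int_{\Sph^{d - 1}} ( \partial_{p}^{n} k ) ( x \cdot \omega , \omega ) \, ( 1 , \omega ) \, d \omega .
\end{equation}
Denote by $\widehat{k} ( \lambda , \omega )$ the unitary Fourier transform of $k$ in $p$. Fourier inversion and the change of variables $( \lambda , \omega ) \mapsto ( - \lambda , - \omega )$ on $\{ \lambda < 0 \}$ give, for $\lambda > 0$,
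\begin{equation*}
\widehat{J k} ( \lambda \omega ) = \frac{i^{n}}{\sqrt{2} \lambda^{n}} \Big( \widehat{k} ( \lambda , \omega ) \, ( 1 , \omega ) + ( - 1 )^{n} \widehat{k} ( - \lambda , - \omega ) \, ( 1 , - \omega ) \Big) .
\end{equation*}
The vectors $( 1 , \pm \omega ) / \sqrt{2}$ form an orthonormal basis of $\C \oplus \C \omega$, and $d \xi = \lambda^{2 n} d \lambda \, d \omega$. Hence $J$ extends to an isometry onto $Y$, and $\Vert \nabla J k \Vert = \Vert \partial_{p} k \Vert$. Formula \eqref{J} shows that $L J = J \partial_{p}$ and, as $\vert x \cdot \omega \vert \leq \vert x \vert$, it gives the first part of $ii)$ by density. The two remaining assertions follow by duality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
Let $M$ be the multiplication by the matrix ${\rm diag} ( b^{2} , A )$. We put
\begin{equation} \label{W}
N = J^{*} M J \qquad \text{and} \qquad W ( u_{0} , u_{1} ) = J^{*} \big( b^{- 1} u_{1} , - \nabla ( b u_{0} ) \big) .
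\end{equation}
By \eqref{h1}--\eqref{h2}, $N$ is bounded, positive and invertible. The operator $Q$ is selfadjoint for $\< N \cdot , \cdot \>$, since $N^{1/2} Q N^{- 1/2} = N^{1/2} ( - i \partial_{p} ) N^{1/2}$. The vector $w = ( b^{- 1} u_{1} , - \nabla ( b u_{0} ) )$ runs over $Y$ when $( u_{0} , u_{1} )$ runs over $\CE$, and $\< M w , w \>$ is the energy. Thus $W$ is unitary from $\CE$ onto $( X , \< N \cdot , \cdot \> )$. If $u$ solves the wave equation with data in $H^{2} \oplus H^{1}$, the vector $w (t)$ associated with $( u , \partial_{t} u )$ satisfies $\partial_{t} w + L M w = 0$. Then $k = J^{*} w$ satisfies $\partial_{t} k + \partial_{p} N k = 0$ by Lemma \ref{LP} $i)$. So $W e^{- i t G} = e^{- i t Q} W$, which proves $i)$.

We have $K = J^{*} ( M - 1 ) J$ and $\vert M (x) - 1 \vert \lesssim \< x \>^{- \rho}$. Hence $ii)$ follows from Lemma \ref{LP} $ii)$.

Summing $ii)$ over dyadic shells, we get $\Vert \one_{\vert p \vert > R} \< p \> K \Vert \lesssim R^{1 - \rho}$, which tends to $0$. For $iii)$, it thus suffices to prove the compactness of
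\begin{equation*}
K f ( Q ) = N^{- 1} K N f ( Q ) = N^{- 1} J^{*} ( M - 1 ) J N f ( Q ) .
\end{equation*}
As $\partial_{p} N f ( Q ) = i Q f ( Q )$ is bounded, $J N f ( Q )$ is bounded from $X$ to $H^{1}$ by Lemma \ref{LP} $i)$. Finally, $M - 1$ is compact from $H^{1}$ to $L^{2}$ by Rellich's theorem.
\end{proof}

\section{Decay estimates for the perturbed evolution} \label{s3}

This section contains the main estimate. It uses nothing but Proposition \ref{red}, (A) and (B). Norms and adjoints refer to the usual scalar product of $X$. For a bounded function $F$, Proposition \ref{red} $i)$ gives
\begin{equation} \label{adj}
\Vert F ( Q ) \Vert \lesssim \sup \vert F \vert \qquad \text{and} \qquad \big( N F ( Q ) \big)^{*} = N \overline{F} ( Q ) .
\end{equation}
For $R \geq 1$, we split a wave into its incoming, central and outgoing parts with the projections
\begin{equation*}
\Pi_{-} = \one_{p < - R} , \qquad \Pi = \one_{\vert p \vert \leq R} , \qquad \Pi_{+} = \one_{p > R} .
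\end{equation*}
All the constants below are independent of $R$.

\begin{proposition}\sl \label{key}
Let $\rho > 1$ and $\chi \in C_{0}^{\infty} ( \R )$. There exists $c > 0$ such that, for $t \geq 0$ and $R \geq 1$,
\begin{equation*}
\big\Vert \Pi e^{- i t Q} \chi ( Q ) \Pi \big\Vert \lesssim e^{- c t / R} + R^{1 - \rho} .
\end{equation*}
\end{proposition}

We need two lemmas. The first one is a variant of Cook's argument. Up to a small error, it says that central waves do not become incoming and that outgoing waves do not come back.

\begin{lemma}\sl \label{cook}
Let $f \in C_{0}^{\infty} ( \R )$. For $t \geq R \geq 1$,
\begin{equation*}
\big\Vert \Pi_{-} e^{- i t Q} f ( Q ) \Pi \big\Vert + \big\Vert \Pi e^{- i t Q} f ( Q ) \Pi_{+} \big\Vert \lesssim R^{1 - \rho} .
\end{equation*}
\end{lemma}

\begin{proof}
Let $T (t) = e^{- t \partial_{p}}$ be the translation by $t$. For $k \in D ( Q )$, the function $v (t) = e^{- i t Q} k$ satisfies $( \partial_{t} + \partial_{p} ) N v = K \partial_{t} v$. Duhamel's formula then gives, on $D ( Q )$,
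\begin{equation} \label{duh}
N e^{- i t Q} = T (t) + \partial_{t} E (t) \qquad \text{with} \qquad E (t) = \int_{0}^{t} T ( \tau ) K e^{- i ( t - \tau ) Q} d \tau .
\end{equation}
Since $\Pi_{-} T ( \tau ) = T ( \tau ) \one_{p < - R - \tau}$, Proposition \ref{red} $ii)$ shows that, for all $t \geq 0$,
\begin{equation} \label{inc}
\Pi_{-} T (t) \Pi = 0 \qquad \text{and} \qquad \Vert \Pi_{-} E (t) \Vert \lesssim \int_{0}^{+ \infty} ( R + \tau )^{- \rho} d \tau \lesssim R^{1 - \rho} .
\end{equation}
We have $e^{- i t Q} f ( Q ) = \int \phi ( \tau - t ) e^{- i \tau Q} d \tau$ for some Schwartz function $\phi$. If $t \geq R$, the contribution of $\tau \leq 0$ is $\CO ( R^{- \infty} )$. For $\tau \geq 0$, we insert \eqref{duh} and integrate by parts, using $E (0) = 0$. This yields
\begin{equation*}
N e^{- i t Q} f ( Q ) = \int_{0}^{+ \infty} \big( \phi ( \tau - t ) T ( \tau ) - \phi^{\prime} ( \tau - t ) E ( \tau ) \big) d \tau + \CO ( R^{- \infty} ) ,
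\end{equation*}
on $D ( Q )$, hence on $X$. By \eqref{inc}, $\Pi_{-} N e^{- i t Q} f ( Q ) \Pi = \CO ( R^{1 - \rho} )$.

The same argument for negative times gives $\Pi_{+} N e^{i t Q} \overline{f} ( Q ) \Pi = \CO ( R^{1 - \rho} )$. Taking the adjoint with \eqref{adj}, we obtain $\Pi N e^{- i t Q} f ( Q ) \Pi_{+} = \CO ( R^{1 - \rho} )$. In both estimates the factor $N$ can be removed, because it is invertible and commutes with $\Pi_{\pm}$ and $\Pi$ modulo $\CO ( R^{- \rho} )$ by Proposition \ref{red} $ii)$.
\end{proof}

The second lemma says that a wave leaves the central region in a time $\CO (R)$. Its proof is a Morawetz type identity in which, as in Mourre theory, the error term is compact.

\begin{lemma}\sl \label{esc}
Let $f \in C_{0}^{\infty} ( \R )$. There exists $\Lambda \geq 2$ such that, for all $R \geq 1$ and $k \in X$, one can find $\tau \in [ R , \Lambda R ]$ with
\begin{equation*}
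\big\Vert \Pi e^{- i \tau Q} f ( Q ) k \big\Vert \leq \frac{1}{2} \Vert k \Vert .
\end{equation*}
\end{lemma}

\begin{proof}
Assume $\Vert k \Vert = 1$, and set $v (t) = e^{- i t Q} f ( Q ) k$ and $h = N v$. Then $\partial_{t} v = - \partial_{p} h$, and $\Vert v \Vert + \Vert \partial_{p} h \Vert \lesssim 1$ by \eqref{adj}. Let $\theta (p) = \max ( - R , \min ( p , R ) )$, so that $\theta^{\prime} = \one_{\vert p \vert \leq R}$. Since $v = h - K v$, an integration by parts in $p$ gives
\begin{equation*}
\frac{d}{d t} \< \theta v , v \> = - 2 \re \< \partial_{p} h , \theta v \> = \Vert \Pi h \Vert^{2} + 2 \re \< \partial_{p} h , \theta K v \> .
\end{equation*}
Moreover, $\vert \theta \vert \leq \min ( R , \< p \> )$ and $\Vert \Pi v \Vert^{2} \lesssim \Vert \Pi h \Vert^{2} + \Vert K v \Vert$. Integrating in time, we get
\begin{equation*}
\frac{1}{\Lambda R} \int_{0}^{\Lambda R} \Vert \Pi v \Vert^{2} d t \lesssim \frac{1}{\Lambda} + \frac{1}{\Lambda R} \int_{0}^{\Lambda R} \big\Vert \< p \> K f ( Q ) e^{- i t Q} k \big\Vert \, d t .
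\end{equation*}
By Proposition \ref{red} $iii)$, (A), (B) and the Cauchy--Schwarz inequality, the right hand side tends to $0$ as $\Lambda \to + \infty$, uniformly in $R \geq 1$ and $k$. We fix $\Lambda \geq 2$ so that the left hand side is at most $1/8$. The mean value of $\Vert \Pi v \Vert^{2}$ over $[ R , \Lambda R ]$ is then at most $1/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Choose $f \in C_{0}^{\infty} ( \R )$ equal to $1$ on $\supp \chi$, let $\Lambda$ be given by Lemma \ref{esc}, and define
\begin{equation*}
z (t) = \sup_{t^{\prime} \geq t} \big\Vert \Pi e^{- i t^{\prime} Q} \chi ( Q ) \Pi \big\Vert \lesssim 1 .
\end{equation*}
Let $t \geq R$, $t^{\prime} \geq t + \Lambda R$ and $k = \Pi k$ with $\Vert k \Vert = 1$. With $\tau$ as in Lemma \ref{esc}, we write
\begin{equation*}
\Pi e^{- i t^{\prime} Q} \chi ( Q ) k = \Pi e^{- i ( t^{\prime} - \tau ) Q} \chi ( Q ) \big( \Pi + \Pi_{+} + \Pi_{-} \big) e^{- i \tau Q} f ( Q ) k .
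\end{equation*}
Note that $t^{\prime} - \tau \geq t \geq R$ and $\tau \geq R$. The term with $\Pi$ has norm at most $z (t) / 2$, and the terms with $\Pi_{\pm}$ are $\CO ( R^{1 - \rho} )$ by Lemma \ref{cook}. Thus
\begin{equation*}
z ( t + \Lambda R ) \leq \frac{1}{2} z (t) + C R^{1 - \rho} .
\end{equation*}
By induction, $z ( R + j \Lambda R ) \leq 2^{- j} z (R) + 2 C R^{1 - \rho}$ for $j \in \N$. The proposition follows since $z$ is bounded and non-increasing.
\end{proof}

\section{Proof of the main theorem} \label{s4}

We now translate Proposition \ref{key} into weighted estimates on $\R^{d}$. The diagonalization of $G$ gives
\begin{equation} \label{mat}
e^{- i t G} \chi ( G ) = \left( \begin{array}{cc} \partial_{t} S_{\chi} & S_{\chi} \\ \partial_{t}^{2} S_{\chi} & \partial_{t} S_{\chi} \end{array} \right) , \quad S_{\chi} (t) = \frac{i}{2 \sqrt{P}} \Big( e^{- i t \sqrt{P}} \chi ( \sqrt{P} ) - e^{i t \sqrt{P}} \chi ( - \sqrt{P} ) \Big) .
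\end{equation}
The operators $\partial_{t} S_{\chi} (t)$, $P S_{\chi} (t)$ and $S_{\chi} ( - t )$ are again of the form $S_{\widetilde{\chi}} (t)$, with $\widetilde{\chi} ( \lambda )$ equal to $- i \lambda \chi ( \lambda )$, $\lambda^{2} \chi ( \lambda )$ and $- \chi ( - \lambda )$ respectively. It is therefore enough to study $S_{\chi} (t)$ for $t \geq 0$ and all $\chi$.

\begin{lemma}\sl \label{loc}
Let $0 \leq \mu < \nu < \rho - 1$ and $\chi \in C_{0}^{\infty} ( \R )$. For $t \geq 0$ and $r , r^{\prime} \geq 1$,
\begin{equation*}
\big\Vert \one_{\vert x \vert \leq r^{\prime}} S_{\chi} (t) \one_{\vert x \vert \leq r} \big\Vert \lesssim \min ( r , r^{\prime} ) \max ( r , r^{\prime} )^{\nu} \< t \>^{- \mu} .
\end{equation*}
\end{lemma}

\begin{proof}
As $P$ is real and selfadjoint, $S_{\chi} (t)$ is equal to its transpose, and we may assume $r^{\prime} \leq r$. Let $g , g^{\prime}$ be unit vectors of $L^{2}$ supported in $\vert x \vert \leq r$ and $\vert x \vert \leq r^{\prime}$ respectively. We set
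\begin{equation*}
k = W ( 0 , g ) = J^{*} ( b^{- 1} g , 0 ) \qquad \text{and} \qquad \ell = J^{*} \big( 0 , \nabla \Delta^{- 1} ( b^{- 1} g^{\prime} ) \big) .
\end{equation*}
Then $\Vert k \Vert \lesssim 1$, and Hardy's inequality in the Fourier variable gives $\Vert \ell \Vert \lesssim \Vert \, \vert x \vert g^{\prime} \Vert \leq r^{\prime}$. By Lemma \ref{LP}, $k$ and $\partial_{p} \ell = J^{*} ( b^{- 1} g^{\prime} , 0 )$ vanish for $\vert p \vert > r$. So does $\ell$, because it is square integrable. By \eqref{mat}, the first component of $e^{- i t G} \chi ( G ) ( 0 , g )$ is $u = S_{\chi} (t) g$. Since $J^{*}$ is isometric on $Y$, \eqref{W} yields
\begin{equation*}
\big\< e^{- i t Q} \chi ( Q ) k , \ell \big\> = - \big\< \nabla ( b u ) , \nabla \Delta^{- 1} ( b^{- 1} g^{\prime} ) \big\> = \< u , g^{\prime} \> .
\end{equation*}
Proposition \ref{key} now gives, for every $R \geq r$,
\begin{equation*}
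\vert \< S_{\chi} (t) g , g^{\prime} \> \vert \lesssim r^{\prime} \big( e^{- c t / R} + R^{- \nu} \big) .
\end{equation*}
If $r \geq \< t \>^{\mu / \nu}$, we simply bound the last factor by $2 \leq 2 r^{\nu} \< t \>^{- \mu}$. Otherwise we take $R = \< t \>^{\mu / \nu}$, and this factor is $\CO ( \< t \>^{- \mu} )$ since $\mu / \nu < 1$.
\end{proof}

To change the Sobolev index, we use a standard property of the functional calculus. We recall its proof, which follows the method of \cite{ChGrTa82}.

\begin{lemma}\sl \label{sob}
Let $s , \sigma , m \in \R$. If $\lambda \mapsto q ( \lambda^{2} )$ is a smooth symbol of order $m$ on $\R$, then $\< x \>^{- \sigma} q ( P ) \< x \>^{\sigma}$ is bounded from $H^{s + m}$ to $H^{s}$.
\end{lemma}

\begin{proof}
The Fourier transform of $q ( \lambda^{2} )$ agrees with a Schwartz function away from $0$. Cutting it with an even dyadic partition of unity, we get $q ( \lambda^{2} ) = \sum_{j \geq 0} q_{j} ( \lambda )$, where $q_{j}$ is even, $\supp \widehat{q}_{j} \subset [ - 2^{j} , 2^{j} ]$ and $\vert q_{j} ( \lambda ) \vert \lesssim 2^{- j a} \< \lambda \>^{m}$ for every $a > 0$. By the spectral theorem and elliptic regularity, $q_{j} ( \sqrt{P} )$ is $\CO ( 2^{- j a} )$ in $\CL ( H^{s + m} , H^{s} )$. By finite speed of propagation for $\cos ( t \sqrt{P} )$, its kernel is supported in $\vert x - y \vert \lesssim 2^{j}$. Localizing in unit cubes, we see that conjugation by $\< x \>^{\sigma}$ costs at most a factor $\CO ( 2^{j ( \vert \sigma \vert + d )} )$. The series therefore converges for $a > \vert \sigma \vert + d$.
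\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\nu$ with $\mu < \nu < \min ( \rho - 1 , \sigma , 2 \sigma - 1 )$. We decompose $\R^{d}$ into the shells $2^{j} \leq \< x \> < 2^{j + 1}$ on both sides of $S_{\chi} (t)$. Lemma \ref{loc} gives
\begin{equation*}
\big\Vert \< x \>^{- \sigma} S_{\chi} (t) \< x \>^{- \sigma} \big\Vert \lesssim \< t \>^{- \mu} \sum_{0 \leq j \leq l} 2^{( 1 - \sigma ) j} 2^{( \nu - \sigma ) l} \lesssim \< t \>^{- \mu} \sum_{j \geq 0} 2^{( 1 + \nu - 2 \sigma ) j} \lesssim \< t \>^{- \mu} .
\end{equation*}
For $m \in \N$, we have $S_{\chi} = ( 1 + P )^{- m} S_{\widetilde{\chi}} ( 1 + P )^{- m}$ with $\widetilde{\chi} = ( 1 + \lambda^{2} )^{2 m} \chi$. By Lemma \ref{sob}, the above estimate then holds in $\CL ( H^{- 2 m} , H^{2 m} )$ for all $m$. In view of \eqref{mat}, this proves $i)$.

For $ii)$, take $\varphi$ as in (C) and $\psi \in C_{0}^{\infty} ( \R )$ equal to $1$ on $\supp \varphi$. Part $i)$ applies to $\chi ( \lambda ) = \psi ( \lambda^{2} )$. By \eqref{mat} with $1 - \chi$ in place of $\chi$, each entry of $e^{- i t G} ( 1 - \chi ) ( G )$ is a linear combination of the two operators $e^{\pm i t \sqrt{P}} P^{j / 2} ( 1 - \psi ) ( P )$ for some $j \in \{ - 1 , 0 , 1 \}$. It has to be estimated, with the weights, from $H^{s^{\prime} + j}$ to $H^{s^{\prime}}$, where $s^{\prime} = s + 1$ in the first row and $s^{\prime} = s$ in the second one. We factor these operators as
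\begin{equation*}
( 1 + P )^{- s^{\prime} / 2} \cdot e^{\pm i t \sqrt{P}} ( 1 - \varphi ) ( P ) \cdot ( 1 + P )^{s^{\prime} / 2} P^{j / 2} ( 1 - \psi ) ( P ) .
\end{equation*}
Lemma \ref{sob} applies to the outer factors, which have orders $- s^{\prime}$ and $s^{\prime} + j$. Since $\sigma \geq \mu$, (C) applies to the middle one. This gives the bound $\< t \>^{- \mu}$ and proves $ii)$.
\end{proof}

\end{document}
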